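\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\ii}{\sqrt{-1}}

\title{Pinching minimal Legendrian submanifolds in the Euclidean spheres by the largest eigenvalue of the fundamental matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^n\subset S^{2n+1}$, $n\ge3$, be a compact minimal Legendrian submanifold, and let $\la_1$ be the largest eigenvalue of its fundamental matrix. We prove that $|B|^2+\la_1\le 2n-\frac2n$ forces $M$ to be totally geodesic or a Calabi torus. This contains the pinching theorem of Wu and Yang and the recent sharp theorem of Luo, Sun and Yin. In dimension three we classify all examples with nonnegative Ricci curvature, with no further pinching. In dimension five we find the best possible coefficient of $\la_1$. We also show that the pinching constant can be enlarged if $b_1(M)=0$ or $\Ric\ge0$.
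\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of J. Simons \cite{S} says that a compact minimal submanifold $M^n\subset S^{n+m}$ whose second fundamental form satisfies $|B|^2\le n/(2-\frac1m)$ is totally geodesic or attains equality everywhere. For $m\ge2$ the constant was raised to $\frac{2n}3$ by Li--Li \cite{LL} and Chen--Xu \cite{CX}. For $n\ge3$, Ge--Jia--Li \cite{GJL} recently reached the sharp value $n$. Z. Q. Lu \cite{Lu} brought into this problem the \emph{fundamental matrix}, that is, the Gram matrix of the shape operators. We denote its eigenvalues by $\la_1\ge\la_2\ge\cdots$; their sum is $|B|^2$.

Among minimal Legendrian submanifolds of $S^{2n+1}\subset\mathbb C^{n+1}$, the model for the first gap is the \emph{Calabi torus}
\begin{equation}\label{calabi}
(t,x)\in\mathbb R\times S^{n-1}\longmapsto
\Big(\sqrt{\tfrac n{n+1}}\,e^{-\ii\, t/\sqrt n}\,x,\ \sqrt{\tfrac1{n+1}}\,e^{\ii\sqrt n\,t}\Big).
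\end{equation}
It has $\la_1=n-1$, $\la_2=\dots=\la_n=\frac2n$ and
\[
|B|^2=c_n:=\frac{(n-1)(n+2)}n .
\]
Throughout, submanifolds are immersed, connected and without boundary, $n\ge3$, and models are identified up to unitary transformations and coverings. After a first characterization of \eqref{calabi} in \cite{LSY1}, Wu and Yang proved:

\begin{thm}[\cite{WY}]\label{tWY}
A compact minimal Legendrian submanifold of $S^{2n+1}$ with $|B|^2+\la_2\le n+1$ is totally geodesic or a Calabi torus.
\end{thm}

The strongest result of this kind known to us is the recent proof of a conjecture of Luo--Sun \cite{LS}:

\begin{thm}[Luo--Sun--Yin \cite{LSY}]\label{tLSY}
The same conclusion holds if $|B|^2\le c_n$.
\end{thm}

Since $\Ric\ge n-1-\la_1$, a bound on $\la_1$ alone is a Ricci pinching. Here the classical result is:

\begin{thm}[Montiel--Ros--Urbano \cite{MRU}]\label{tMRU}
A compact minimal Legendrian submanifold of $S^{2n+1}$ with $\la_1\le\frac{n+2}4$ is totally geodesic, or is locally the standard $SU(3)/SO(3)$, $SU(3)$, $SU(6)/Sp(3)$ or $E_6/F_4$. These have $n=5,8,14,26$ and all $\la_i=\frac{n+2}4$.
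\end{thm}

For $k\ge0$ consider the condition
\[
|B|^2+k\la_1\le c_n+k(n-1),\tag{$P_k$}
\]
in which the Calabi torus attains equality. One always has $\la_1\le\frac n{n+2}|B|^2$ (Lemma \ref{top}). Hence $(P_k)$ implies $\la_1\le n-1$, i.e.\ $\Ric\ge0$, and so $(P_k)$ becomes weaker as $k$ grows. The same bound gives $\la_2\ge\frac{2|B|^2}{(n-1)(n+2)}$, so the hypothesis of Theorem \ref{tWY} implies $(P_0)$, which is the hypothesis of Theorem \ref{tLSY}. We prove rigidity under $(P_1)$.

\begin{mainthm}\label{m1}
Let $M^n$ be a compact minimal Legendrian submanifold of $S^{2n+1}$. If
\[
|B|^2+\la_1\le 2n-\frac2n ,
\]
then $M$ is totally geodesic or a Calabi torus.
\end{mainthm}

Theorem \ref{tLSY} requires $|B|^2\le n+1-\frac2n$. Main Theorem \ref{m1} allows $|B|^2$ to reach $\frac43(n-\frac1n)$ at points where $\la_1=\frac12|B|^2$, and $2(n-1)$ at points where all $\la_i$ are equal. In two dimensions we determine exactly how far $k$ can be increased.

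\begin{mainthm}\label{m2}
Let $M^n$ be a compact minimal Legendrian submanifold of $S^{2n+1}$.
\begin{itemize}
\item[(1)] If $n=3$ and $\Ric\ge0$, then $M$ is totally geodesic, a Calabi torus, or the flat torus
$\{\frac12(e^{\ii\theta_1},\dots,e^{\ii\theta_4}):\sum\theta_j=0\}$.
\item[(2)] If $n=5$ and $|B|^2+\frac75\la_1\le\frac{56}5$, then $M$ is totally geodesic, a Calabi torus, or locally the standard $SU(3)/SO(3)$.
\end{itemize}
\end{mainthm}

Part (1) was known for nonnegative \emph{sectional} curvature \cite{DV}. It shows that for $n=3$ every $(P_k)$ characterizes the totally geodesic sphere and the Calabi torus. For $n=5$ this holds if and only if $k<\frac75$, by part (2). In particular $k=1$ is the largest integer that works in all dimensions.

Finally, the value attained by the Calabi torus can be exceeded.

\begin{mainthm}\label{m3}
For each $n\ge4$ there is $\delta_n>0$ with the following property. Let $M^n$ be a compact minimal Legendrian submanifold of $S^{2n+1}$ with $|B|^2+\la_1\le2n-\frac2n+\delta_n$.
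\begin{itemize}
\item[(1)] If $b_1(M)=0$, then $M$ is totally geodesic.
\item[(2)] If $\Ric\ge0$, then $M$ is totally geodesic or a Calabi torus.
\end{itemize}
\end{mainthm}

For a related topological sphere theorem under $b_1=0$, see Cui--Sun \cite{CS}. We do not determine the best $k$ for $n=4$ or $n\ge6$, and our $\delta_n$ is not explicit. One would like a sharp second gap under $\Ric\ge0$. A natural candidate for $n\ne5$ is $|B|^2=2n+2-\frac4{n-1}$, attained by the Calabi product $S^1\times S^1\times S^{n-2}$. We prove this only for $n=3$.

The paper is organized as follows. Section \ref{s2} sets up a weighted Simons identity and an integral identity for the fundamental matrix. The idea of combining them is due to Hu--Sun--Yin \cite{HSY} and Luo--Sun--Yin \cite{LSY}, and we indicate below which estimates come from \cite{LSY}. There the Simons identity receives the weight $\frac n{2(n+2)}|B|^2$ when $n\ge4$. Our first new ingredient lowers this weight to at most $\frac9{32}|B|^2$ (Proposition \ref{grad}). The second is an estimate for the commutators of the fundamental matrix with the shape operators (Lemma \ref{gamma}(2)). Section \ref{s3} combines them into a Simons type integral inequality, which gives Main Theorem \ref{m1} for $n\ge4$. Section \ref{s4} treats dimensions three and five. Section \ref{s5} proves Main Theorem \ref{m3} by a flux argument.

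\section{Preliminaries}\label{s2}

\subsection{Minimal Legendrian submanifolds}

Let $F:M^n\to S^{2n+1}$ be minimal and Legendrian, and let $\{E_i\}$ be a local orthonormal frame. The tensors $\si_{ijk}=\langle B(E_i,E_j),JE_k\rangle$ and $T=\nabla\si$ are totally symmetric and trace-free. Let $\si_k$ be the matrix $(\si_{ijk})_{i,j}$. The fundamental matrix is $S_{ij}=\langle\si_i,\si_j\rangle$, and $\tr S=|\si|^2=|B|^2$. We use the summation convention in tensor formulas. The structure equations and the Gauss equation are
\begin{gather}
\partial_kF=E_k,\qquad \partial_kE_i=\nabla_kE_i-\delta_{ik}F+\ii\,\si_{kij}E_j,\label{frame}\\
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+[\si_i,\si_j]_{kl},\qquad \Ric=(n-1)g-S.\label{gauss}
\end{gather}
The Simons identity (see \cite{WY}) is
\begin{equation}\label{simons}
\tfrac12\Delta|B|^2=|T|^2+(n+1)|B|^2-Q,\qquad Q:=|S|^2+\sum_{i,j}\|[\si_i,\si_j]\|^2 .
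\end{equation}
For a symmetric tensor $U$ of order $3$ or $4$, the trace-free part $U^0$ satisfies, respectively,
\begin{equation}\label{traces}
|U^0|^2=|U|^2-\frac{3|\tr U|^2}{n+2},\qquad
|U^0|^2=|U|^2-\frac{6|\tr U|^2}{n+4}+\frac{3(\tr\tr U)^2}{(n+2)(n+4)} .
\end{equation}
Put $\alpha=\frac n{n+2}$. The next lemma is in \cite[\S2]{LSY}.

\begin{lem}\label{top}
In any orthonormal frame, $S_{11}\le\alpha|\si|^2$. If equality holds, then the only nonzero components of $\si$, up to symmetry, are $\si_{111}=(n-1)a$ and $\si_{1jj}=-a$ $(j\ge2)$, for some $a$.
\end{lem}

\begin{proof}
Let $U=\Sym(E_1\otimes\si_1)$ and $v=\si_1E_1$. Since $\si_1$ is trace-free, $|v|^2\le\frac{n-1}nS_{11}$, with equality only if $\si_1$ is a multiple of $nE_1\otimes E_1-I$. By \eqref{traces},
\[
|U^0|^2=\tfrac13S_{11}+\tfrac{2n}{3(n+2)}|v|^2\le\alpha S_{11}.
\]
Now apply the Cauchy inequality to $S_{11}=\langle\si,U^0\rangle$. In the equality case $\si$ is a multiple of $U^0$.
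\end{proof}

If equality holds and $a^2=\frac1n$, i.e.\ $|\si|^2=c_n$, we call $\si$ the \emph{Calabi tensor}. It has $Q=(n+1)c_n$.

\begin{lem}\label{recog}
If $M$ is complete and $\si$ is the Calabi tensor at every point, then the lift of $F$ to the universal cover is congruent to \eqref{calabi}.
\end{lem}

\begin{proof}
By \eqref{simons}, $T=0$, so the top eigenline of $S$ is parallel. By de Rham's theorem and \eqref{gauss}, the universal cover is the product of $\mathbb R$ and a sphere of curvature $1+\frac1n$. The metric and $\si$ agree with those of \eqref{calabi}. They determine the unitary frame $(F,E_1,\dots,E_n)$ through the linear system \eqref{frame}.
\end{proof}

\subsection{Two integral identities}

From now on pointwise computations are made in an eigenframe of $S$. Put
\begin{gather*}
P_{ikj}=T_{ikab}\si_{abj},\qquad u_k=P_{iki}=\tfrac12\nabla_k|B|^2,\qquad
\cD=|P|^2+3P_{ikj}P_{jki}-|u|^2,\\
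X=|S|^2-\frac{|B|^4}n,\qquad V_k=\sum_i\la_i\si_{iik},\qquad
\Gamma=\sum_{i<j}\sum_k(\la_i-\la_j)^2\si_{ijk}^2 .
\end{gather*}
Let $M$ be compact. Multiplying \eqref{simons} by $|B|^2$ and integrating gives
\begin{equation}\label{id1}
\int_M|B|^2|T|^2+2|u|^2+|B|^2\big((n+1)|B|^2-Q\big)=0 .
\end{equation}
We have $\nabla_kS_{ij}=P_{ikj}+P_{jki}$ and $\operatorname{div}S=u$. Hence $\cD=\nabla_kS_{ij}\nabla_iS_{jk}-|\operatorname{div}S|^2$. Integration by parts and the Ricci identity give
\begin{equation}\label{id2}
\int_M\cD+\Phi=0,\qquad \Phi:=\sum_{i<j}R_{ijij}(\la_i-\la_j)^2=nX-\Gamma-|V|^2 .
\end{equation}
The last equality follows from \eqref{gauss} and $\sum_i\si_{iik}=0$.

\subsection{The derivative terms}

\begin{lem}\label{three}
We have
\begin{gather}
\cD\ge-\tfrac12|P|^2+\tfrac{4-n}{n+2}|u|^2,\label{g1}\\
\sum_{i,k}\sum_{\la_j>0}\la_j^{-1}P_{ikj}^2\le|T|^2,\label{g2}\\
3|P|^2\le|\si|^2|T|^2+2|u|^2.\label{g3}
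\end{gather}
\end{lem}

\begin{proof}
The first two are from \cite[\S2]{LSY}. The symmetrization $P^s$ of $P$ has trace $\frac23u$, and $|P|^2+3P_{ikj}P_{jki}=\frac92|P^s|^2-\frac12|P|^2$. So \eqref{g1} follows from \eqref{traces}. Inequality \eqref{g2} is Bessel's inequality for the orthogonal matrices $\si_j$.

For \eqref{g3}, let $I\subset\{1,\dots,7\}$ have three elements. Let $W_I$ be the $7$-tensor with $\si$ in the slots $I$ and $T$ in the others. Then $\langle W_I,W_{I'}\rangle$ depends only on $j=|I\setminus I'|$. Call it $\beta_j$; one has $\beta_0=|\si|^2|T|^2$, $\beta_2=|P|^2$ and $\beta_3=|u|^2$. Since $(1-z)^2(1+2z)=1-3z^2+2z^3$,
\[
\Big|\sum_{a=1}^2\sum_{b=3}^4\sum_{c=5}^7(-1)^{a+b}W_{\{a,b,c\}}\Big|^2=12(\beta_0-3\beta_2+2\beta_3).\qedhere
\]
\end{proof}

For $n\ge4$ we fix
\[
\ka=\tfrac{21}{100}\ (n=4),\qquad \tfrac3{14}\ (n=5),\qquad \tfrac14\ (n=6),\qquad \tfrac9{32}\ (n\ge7).
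\]

\begin{pro}\label{grad}
$\ka\,(|\si|^2|T|^2+2|u|^2)+\cD\ge0$.
\end{pro}

\begin{proof}
By \eqref{g1}, \eqref{g3} and $|u|^2\le|\si|^2|T|^2$, the inequality holds whenever $\ka\ge\frac16+\frac{n-4}{3(n+2)}$. This covers $n=4,5,6$.

Let $\ka=\frac9{32}$ and $|\si|=1$. By density we may assume that all $\la_j>0$. Choose
\[
(a,b)=(\tfrac9{32},0)\ \text{ if }\la_1\le\tfrac37,\qquad (a,b)=(\tfrac3{14},\tfrac15)\ \text{ if }\la_1>\tfrac37,
\]
and put $\omega_j=a/\la_j+b$. Since $a+\frac b3\le\ka$, by \eqref{g2} and \eqref{g3} it suffices to show
\begin{equation}\label{form}
\sum_{i,k,j}(1+\omega_j)P_{ikj}^2+3P_{ikj}P_{jki}-(1-2a)|u|^2\ge0 .
\end{equation}
This quadratic form in $P$ splits into blocks of two kinds.

\emph{Three distinct indices.} Label the three components $x_j$ by their last index. The block is
\[
\sum(2\omega_j-1)x_j^2+3\Big(\sum x_j\Big)^2 .
\]
All $\omega_j\ge\frac12$ unless $\la_1>\frac57$. In that case $\omega_1-\frac12>-\frac1{10}$ and $\omega_j-\frac12>\frac13$ for $j\ge2$. Then the block is nonnegative because $x_1^2\le3\big((\sum x_j)^2+\sum_{j\ne1}x_j^2\big)$.

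\emph{The block containing $u_k$.} Put $x_i=P_{iki}$ and $y_i=P_{iik}$ (no summation), so that $u_k=\sum_ix_i$. The block is
\[
(4+\omega_k)x_k^2+\sum_{i\ne k}\big[(5+2\omega_i)x_i^2+6x_iy_i+(1+\omega_k)y_i^2\big]-(1-2a)u_k^2 .
\]
With $t=\la_k$, the bracket is at least $p_ix_i^2$, where
\[
p_i=\frac{2a}{\la_i}+e,\qquad e=5+2b-\frac{9t}{a+(1+b)t}.
\]
By the Cauchy inequality it suffices to check that $p_i>0$ and
\[
\Sigma:=\sum_{i\ne k}p_i^{-1}\le\frac1{1-2a}-\frac14 .
\]

Suppose $\la_1\le\frac37$; the required bound exceeds $2$. If $t\le\frac13$, then $e\ge0$ and $\Sigma\le\frac{16}9$. If $\frac13<t\le\frac37$, then $e\ge-\frac12$, so $\la_ip_i\ge\frac9{16}-\frac3{14}>\frac13$ and $\Sigma\le3(1-t)<2$.

Suppose $\la_1>\frac37$; the required bound is $\frac32$, and $e=\frac{75}{2(28t+5)}-\frac{21}{10}$. There are three cases.
\begin{itemize}
\item Let $e\le0$. The Cauchy inequality gives
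\[
\frac3{7(1-t)}+e\ge\frac{(\sqrt{12}+\sqrt{75/2})^2}{33}-\frac{21}{10}>\frac23 .
\]
As $\la_i\le1-t$, we get $\la_ip_i\ge\frac23(1-t)$, and so $\Sigma\le\frac32$.
\item Let $e>0$ and $t\ge\frac5{14}$. Then $\Sigma\le\frac73(1-t)\le\frac32$.
\item Let $t<\frac5{14}$. Then $e>0$ and $k\ne1$. The function $x\mapsto x/(\frac37+ex)$ vanishes at $0$ and has slope at most $\frac73$. Since $\la_1>\frac37$, this gives $\Sigma\le\frac1{1+e}+\frac73(\frac47-t)$. The right side is convex in $t$, and equals $\frac{143}{96}$ at $t=0$ and $\frac{17}{14}$ at $t=\frac5{14}$. So $\Sigma\le\frac32$.\qedhere
\end{itemize}
\end{proof}

Adding $\ka$ times \eqref{id1} to \eqref{id2}, we conclude that every compact $M$ with $n\ge4$ satisfies
\begin{equation}\label{Psi}
\int_M\Psi\le0,\qquad \Psi:=\ka(n+1)|B|^4+nX-\cU,\qquad \cU:=\ka|B|^2Q+\Gamma+|V|^2 .
\end{equation}

\section{A pinching theorem on $|B|^2+\la_1$}\label{s3}

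\subsection{Estimates for the algebraic terms}

In this subsection $n\ge4$ and $|\si|=1$. Write
\[
\ell=\la_1,\qquad d=\frac{n\ell-1}{n-1},\qquad \nu=\frac{1-\ell}{n-1}=\ell-d,\qquad \eta=\sum_{j\ge2}(\la_j-\nu)^2,
\]
\[
\la_*=\frac{n+4}{3(n+2)},\qquad \ka'=\frac{4(n+2)}{n+4}\,\ka,\qquad \cU_0=\frac{4\ka(n+1)}{n(n+2)} .
\]
Then $X=\frac{n-1}nd^2+\eta$. The next lemma is a version, direction by direction, of the projection estimate in \cite[\S3]{LSY}.

\begin{lem}\label{Q}
Let $A=\Sym(\si_{ija}\si_{kla})$. Then
\[
\ka Q=\cU_0+\ka'X-3\ka|A^0|^2\le\cU_0+\ka'X-\ka'\sum_k\frac{V_k^2}{\la_k+\la_*}.
\]
\end{lem}

\begin{proof}
Expanding the squares and using $\sum_i\si_i^2=S$ gives $3|A|^2=4|S|^2-Q$. Also $\tr A=\frac23S$. So the equality follows from \eqref{traces}. For a vector $x$, let $U=\Sym(x\otimes\si)$; its trace is $\frac12x_k\si_k$. By \eqref{traces} and its polarization,
\[
|U^0|^2=\frac{3(n+2)}{4(n+4)}\sum_k(\la_k+\la_*)x_k^2,\qquad \langle A^0,U^0\rangle=\frac{n+2}{n+4}\langle x,V\rangle .
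\]
Now maximize over $x$ in $|A^0|^2\ge2\langle A^0,U^0\rangle-|U^0|^2$.
\end{proof}

\begin{lem}\label{gamma}
\begin{itemize}
\item[(1)] If $\ell>\frac1n$, then
$\displaystyle\Gamma+\frac2{n+2}|V|^2\le\frac32\Big(\ell X-\frac{n\ell}{(n-1)d}X^2\Big)$.
\item[(2)] If $\ell\ge\frac12$, then
$\displaystyle\Gamma\le\frac{1-d}2X-d\eta+\sum_kz_kV_k^2$, where $\displaystyle z_k=\frac{\ell-\la_k}{\la_k+\la_*}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We follow \cite[\S3]{LSY}. The symmetric tensor $(\la_i+\la_j+\la_k-3|S|^2)\si_{ijk}$ has trace $2V$ and squared norm $9(\tr S^3-|S|^4)-6\Gamma$. So \eqref{traces} gives
\[
\Gamma+\tfrac2{n+2}|V|^2\le\tfrac32(\tr S^3-|S|^4).
\]
With $a_i=\la_i-\frac1n$, we have $\tr S^3-|S|^4=\ell X-X^2-\sum(\ell-\la_i)a_i^2$. Finally
\[
X^2=\Big(\sum(\ell-\la_i)a_i\Big)^2\le(n\ell-1)\sum(\ell-\la_i)a_i^2 .
\]

(2) For $j\ge2$ put $d_j=\ell-\la_j$, $e_j=\la_2-\la_j$ and $w_j=\frac12(d_j^2+e_j^2)$. Thus $0\le e_j\le d_j$. Put $w_1=0$. We claim that
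\begin{equation}\label{claim}
\sum_jw_j\la_j+\sum_kz_kV_k^2-\Gamma\ge0 .
\end{equation}
Substitute $\la_j=\sum_{a,b}\si_{jab}^2$ in the first sum, and regard the left side as a quadratic form in the components of $\si$.

For distinct $i,j,k$, the coefficient of $\si_{ijk}^2$ is
\[
2(w_i+w_j+w_k)-(\la_i-\la_j)^2-(\la_j-\la_k)^2-(\la_k-\la_i)^2 .
\]
It equals $2e_ie_j\ge0$ if $k=1$. If $i,j,k\ge2$, it is nonnegative because the three squares add up to at most $2(e_i^2+e_j^2+e_k^2)$.

The remaining components fall into blocks $x_i=\si_{iik}$, one for each $k$. Apart from $z_kV_k^2$, the block is
\[
w_kx_k^2+\sum_{i\ne k}\big(2w_i+w_k-(\la_i-\la_k)^2\big)x_i^2 .
\]
For $k=1$ its coefficients are nonnegative. Let $k\ge2$ and $\delta=\frac12(d_k^2-e_k^2)\ge0$. The coefficient of $x_1^2$ is $-\delta$, that of $x_k^2$ is $\delta+e_k^2$, and the others are $\delta+d_i^2+2e_ie_k$. So we need only
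\[
\delta x_1^2\le z_kV_k^2+\delta\sum_{i\ge2}x_i^2 ,
\]
and we may assume $\delta>0$. As $\ell x_1=V_k-\sum_{i\ge2}\la_ix_i$, the Cauchy inequality reduces this to
\[
\frac\delta{z_k}\le\ell^2-\sum_{i\ge2}\la_i^2 .
\]
Put $c=\ell-\la_2$. The right side is at least $\ell^2-\la_2(1-\ell)\ge c\ell$. The left side is $c\,\frac{2d_k-c}{2d_k}(\la_k+\la_*)$, and $\la_*\le\frac49\le\frac89\ell$. If $k=2$, then $c=d_2$ and the inequality is clear. If $k\ge3$, put $x=\la_k$. Then $c\ge x$, because $\la_2+\la_k\le1-\ell\le\ell$. It remains to note that
\[
2\ell(\ell-x)-(2\ell-3x)(x+\tfrac89\ell)=\tfrac29\ell^2-\tfrac43\ell x+3x^2>0 .
\]
This proves \eqref{claim}.

Now put $Z_j=\la_j-\nu$ for $j\ge2$. Since $\sum Z_j=0$,
\[
\sum_jw_j\la_j=\tfrac12(1-\ell)(d^2+Z_2^2)-(d-\nu)\eta+\sum_{j\ge2}Z_j^2(Z_j-Z_2).
\]
The last sum is nonpositive, and $Z_2^2\le\frac{n-2}{n-1}\eta$. Using $1-\ell=\frac{n-1}n(1-d)$, we get $\sum w_j\la_j\le\frac{1-d}2X-d\eta$.
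\end{proof}

\begin{cor}\label{U}
If $\frac1n<\ell\le\frac12$, then
\begin{equation}\label{low}
\cU\le\cU_0+\Big(\ka'+\frac32\ell\Big)X-\frac{3n\ell}{2(n-1)d}X^2 .
\end{equation}
If $\ell\ge\frac12$, then
\begin{equation}\label{high}
\cU\le\cU_0+\Big(\max\Big\{\ka'-\ell,\ \frac{4\ka}{3(\ell+\la_*)}\Big\}+\ell+\frac{1-d}2\Big)X-d\eta .
\end{equation}
\end{cor}

\begin{proof}
We have $\ka'=\frac{63}{100},\frac23,\frac45$ for $n=4,5,6$, and $\ka'\ge\frac{81}{88}$ for $n\ge7$. In each case $\ka'\ge\alpha(\frac12+\la_*)$. So \eqref{low} follows from Lemmas \ref{Q} and \ref{gamma}(1).

For \eqref{high}, let $\gamma=\max\{0,1-\frac{\ka'}{\ell+\la_*}\}$. If $\la_k>0$, then
\[
1-\frac{\ka'}{\la_k+\la_*}\le\gamma(1+z_k)-z_k\le\frac{\gamma\ell}{\la_k}-z_k .
\]
Since $V_k=\langle\si_k,S-\frac1nI\rangle$, Bessel's inequality gives $\sum_{\la_k>0}V_k^2/\la_k\le X$, and $V_k=0$ if $\la_k=0$. Lemmas \ref{Q} and \ref{gamma}(2) now give
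\[
\cU\le\cU_0+\big(\ka'+\gamma\ell+\tfrac{1-d}2\big)X-d\eta .
\]
This is \eqref{high}, because $\ka'\la_*=\frac43\ka$.
\end{proof}

\subsection{A Simons type integral inequality}

\begin{pro}\label{alg}
Let $n\ge4$, $|\si|=1$ and $\Lambda=\frac{n(1+\ell)}{2(n^2-1)}$. Then
\[
\cF:=\Lambda\big(\ka(n+1)+nX\big)-\cU\ge0,
\]
with equality only if $\ell=\alpha$.
\end{pro}

\begin{proof}
Let $d_0=\frac{(n-2)(n+1)}{(n-1)(n+2)}$ be the value of $d$ at $\ell=\alpha$. One computes
\begin{equation}\label{const}
\ka(n+1)\Lambda-\cU_0=\frac\ka2\Big(d+\frac{n-4}n\,d_0\Big).
\end{equation}

\emph{Case 1: $\ell=\frac1n$.} Here $X$, $\Gamma$ and $V$ vanish. By Lemma \ref{Q} and \eqref{const}, $\cF>0$ unless $n=4$ and $A^0=0$. In that event $A$ is a multiple of $\Sym(g\otimes g)$. Let $E_1$ maximize $\si(x,x,x)$ on the unit sphere, diagonalize $\si_1$, and rescale so that $\si_{111}=1$. The equations $3A_{11jj}=A_{1111}$ show that the other three eigenvalues of $\si_1$ solve $2\mu^2+\mu=1$. They therefore lie in $\{\frac12,-1\}$ and cannot add up to $-1$. This contradicts $\tr\si_1=0$.

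\emph{Case 2: $\frac1n<\ell\le\frac12$.} Since $n\Lambda\ge\frac{1+\ell}2$, \eqref{low} gives
\[
\cF\ge\frac\ka2\Big(d+\frac{n-4}nd_0\Big)-\Big(\ka'+\ell-\frac12\Big)X+\frac{3n\ell}{2(n-1)d}X^2 .
\]
In this range $\ell d_0/d\ge\frac{n+1}{n+2}$. So the discriminant is negative provided that
\[
\Big(\ka'+\ell-\frac12\Big)^2<\frac{3\ka}{n-1}\Big(n\ell+\frac{(n-4)(n+1)}{n+2}\Big).
\]
By convexity it is enough to check the two endpoints. At $\ell=\frac12$ the condition reads
\[
\ka<\frac3{32}\cdot\frac{(n+4)^2(3n^2-4n-8)}{(n+2)^3(n-1)} .
\]
The right side exceeds $0.22$, $0.26$, $0.27$ for $n=4,5,6$. For $n\ge7$ the condition is $5n^3-10n^2-116n-104>0$, which holds. At $\ell=\frac1n$, the left side is below $0.15$, $0.14$, $0.22$, $0.4$ for $n=4$, $5$, $6$ and $n\ge7$. The right side is at least $0.21$, $0.29$, $0.41$, $0.5$, respectively. Hence $\cF>0$.

\emph{Case 3: $\frac12\le\ell\le\alpha$.} Put
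\[
t=\frac d{d_0}\in(\tfrac12,1],\qquad \theta=\frac{n-2}n,\qquad h=\frac{n+2}{n+1}\,\ka .
\]
Then $\alpha-\ell=\theta\frac{n+1}{n+2}(1-t)$ and $\ell+\frac{1-d}2-n\Lambda=\frac{\theta(1-t)}{2(n-1)}$. By \eqref{high} and \eqref{const},
\begin{equation}\label{GH}
\cF\ge\frac{n-1}n\,d^2(G-H)+(d-H)\eta ,
\end{equation}
where $H=\max\{H_1,H_2\}$ and
\begin{gather*}
G=h\Big(\frac1{2\theta t}+\Big(1-\frac1{2\theta}\Big)\frac1{t^2}\Big),\\
H_1=\ka'-\ell+\frac{\theta(1-t)}{2(n-1)},\qquad
H_2=\frac h{1-\frac34\theta(1-t)}+\frac{\theta(1-t)}{2(n-1)} .
\end{gather*}
If $t=1$, Lemma \ref{top} determines $\si$, and substitution gives $\cF=0$. So let $t<1$. From $1-\ell\le\ell$ we get
\[
\eta\le\tfrac{n-2}{n-1}(1-\ell)^2\le\theta^{-1}\,\tfrac{n-1}n\,d^2 .
\]
Thus $\cF>0$ follows once we show, for $i=1,2$,
\[
\text{(a)}\quad G>H_i,\qquad\qquad \text{(b)}\quad \theta(G-H_i)>H_i-d .
\]
Note that (a) implies (b) when $H_i\le d$.

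\emph{Condition (a) for $H_2$.} With $w=\frac{1-t}t>0$,
\[
G\ge h+h\Big(2-\frac1{2\theta}\Big)w,\qquad H_2\le h+\Big(\frac34\theta h+\frac\theta{2(n-1)}\Big)w .
\]
Now $2-\frac1{2\theta}-\frac34\theta\ge\frac58$ on $[\frac12,1]$, while $h>\frac15$ and $\frac\theta{2(n-1)}\le\frac1{12}$. So (a) holds.

For the rest, note that $H_2$ decreases and $d$ increases with $\ell$. At $\ell=\frac12$,
\begin{equation}\label{half}
H_2=\frac{8\ka(n+2)}{5n+14}+\frac{n-2}{4(n^2-1)},\qquad d=\frac{n-2}{2(n-1)} .
\end{equation}

\emph{The dimensions $n=4,5,6$.} Here $\ka'<\ell+\la_*$, so $H=H_2$. In \eqref{half}, $H_2$ is less than $0.33$, $0.34$, $0.393$, while $d=\frac13,\frac38,\frac25$. So $H_2<d$ throughout, and we are done.

\emph{The dimensions $n\ge7$.} Now $\frac57\le\theta<1$, $d\ge\frac5{12}$ and $d\ge\theta t$. Let $G_\theta$ be $G$ with $h$ replaced by $\frac9{32}$, so that $G\ge G_\theta$. The function $G_\theta$ is increasing and concave in $\theta$, and decreasing and convex in $t$.

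By \eqref{half}, $H_2<\frac9{20}$. If $H_2>d$, then $t<0.63$, so $G\ge G_{5/7}>0.52$. Hence $\theta(G-H_2)>\frac1{20}>H_2-d$. This is (b) for $H_2$.

Next,
\[
\ka'-\alpha=\frac18+\frac{14-n}{4(n+2)(n+4)}<\frac17,\qquad \frac{n+1}{n+2}+\frac1{2(n-1)}\le1 .
\]
Therefore $H_1\le\frac17+\theta(1-t)$. The tangent lines at $t=\frac34$ give, for $\frac12\le t\le1$,
\[
G_1\ge\frac98-\frac{11}{12}t>\frac87-t,\qquad G_{5/7}\ge\frac{39}{40}-\frac34t>\frac67-\frac57t .
\]
By concavity in $\theta$, (a) holds for $H_1$. For (b) it suffices to show that
\[
\theta G_\theta+\theta t-(1+\theta)\big(\tfrac17+\theta(1-t)\big)>0 .
\]
The left side is convex in $t$. At $t=\frac12$ its derivative is $\theta^2-\frac52\theta+\frac{27}{16}>0$, and its value is $\frac{55}{56}\theta-\frac12\theta^2-\frac{95}{224}$. This value is concave in $\theta$, and is positive at $\theta=\frac57$ and at $\theta=1$. The proof is complete.
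\end{proof}

Since $\cU$ is homogeneous of degree six in $\si$, Proposition \ref{alg} gives, at every point,
\begin{equation}\label{point}
\Psi\ge\big(\ka(n+1)|B|^4+nX\big)\Big(1-\frac{|B|^2+\la_1}{2n-\frac2n}\Big),
\end{equation}
with equality only if $\la_1=\alpha|B|^2$. Together with \eqref{Psi} this proves:

\begin{pro}\label{integral}
Every compact minimal Legendrian submanifold $M^n\subset S^{2n+1}$ with $n\ge4$ satisfies
\[
\int_M\big(\ka(n+1)|B|^4+n|S|^2-|B|^4\big)\Big(2n-\frac2n-|B|^2-\la_1\Big)\le0 .
\]
\end{pro}

\subsection{A characterization of the Calabi tori}

\begin{proof}[Proof of Main Theorem \ref{m1}]
Let $n\ge4$. By \eqref{point} and Lemma \ref{top}, $\Psi\ge0$, and $\Psi=0$ only where $\si$ is zero or the Calabi tensor. By \eqref{Psi}, $\Psi\equiv0$. Since $M$ is connected, one of the two alternatives holds everywhere. In the second, Lemma \ref{recog} applies.

For $n=3$ the hypothesis implies $\Ric\ge0$ and excludes the flat torus, which has $|B|^2+\la_1=8$. So this case follows from Main Theorem \ref{m2}(1), proved independently below.
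\end{proof}

By \eqref{gauss}, the theorem has an intrinsic form.

\begin{cor}
Let $M^n\subset S^{2n+1}$ be a compact minimal Legendrian submanifold, with scalar curvature $R$ and smallest Ricci eigenvalue $\mu_1$. If $R+\mu_1\ge\frac{(n-2)(n^2-1)}n$, then $M$ is totally geodesic or a Calabi torus.
\end{cor}

\section{Compact minimal Legendrian submanifolds of dimensions $3$ and $5$}\label{s4}

\subsection{Nonnegative Ricci curvature in dimension $3$}

For $n=3$ the curvature operator is diagonal in an eigenframe of $S$, and
\[
R_{ijij}=1-\tfrac12(\la_i+\la_j-\la_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Hence $Q=5|S|^2-|B|^4$ and $\Phi=3|S|^2-|B|^4-Y$, where
\[
Y=\tfrac12\sum_{i<j}(\la_i+\la_j-\la_k)(\la_i-\la_j)^2 .
\]
Integrating \eqref{simons} and adding \eqref{id2}, we obtain
\begin{equation}\label{id3}
\int_M\big(|T|^2+\cD\big)+\big(4|B|^2-2|S|^2-Y\big)=0 .
\end{equation}

\begin{lem}\label{schur}
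We have $Y\le\la_1(\la_1|B|^2-|S|^2)$. Equality holds only if $(\la_1,\la_2,\la_3)$ is a multiple of $(3,1,1)$, $(1,1,0)$ or $(1,1,1)$.
\end{lem}

\begin{proof}
Normalize $\la_1=1$, and put $p=\la_2+\la_3$ and $q=\la_2-\la_3$. Then $\frac23\le p\le2$ by Lemma \ref{top}, and $0\le q\le\min\{p,2-p\}$. The right side minus the left side is
\[
\tfrac14(3p-2)(2-p)+\big(\tfrac34-p\big)q^2 .
\]
This is nonnegative for $p\le\frac34$. It is at least $(1-p)(p^2+p-1)$ for $\frac34\le p\le1$, and at least $(2-p)(p-1)^2$ for $p\ge1$. It vanishes only at $(p,q)=(\frac23,0)$, $(1,1)$ and $(2,0)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{m2}(1)]
The hypothesis says that $\la_1\le2$. By \eqref{g1}, \eqref{g2} and Lemma \ref{schur},
\begin{gather*}
|T|^2+\cD\ge|T|^2-\tfrac12|P|^2\ge\big(1-\tfrac12\la_1\big)|T|^2\ge0,\\
4|B|^2-2|S|^2-Y\ge(2-\la_1)\big((2+\la_1)|B|^2-|S|^2\big)\ge2(2-\la_1)|B|^2\ge0 .
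\end{gather*}
By \eqref{id3}, both left sides vanish identically. So at each point the spectrum of $S$ is
\[
(0,0,0),\qquad (2,\tfrac23,\tfrac23),\qquad (2,2,0)\qquad\text{or}\qquad(2,2,2).
\]
It is constant, since $M$ is connected. The first case is totally geodesic. The second is the Calabi torus, by Lemmas \ref{top} and \ref{recog}.

In the third case $u=0$, and \eqref{simons} gives $|T|^2=8$. By \eqref{g3}, $|P|^2\le\frac43|T|^2$. Then $|T|^2+\cD\ge\frac13|T|^2>0$, a contradiction.

In the fourth case $M$ is flat, and $T=0$ by \eqref{simons}. On the universal cover $\mathbb R^3$, consider the unitary matrix $\mathbf e=(\ii F,\partial_1F,\partial_2F,\partial_3F)$. By \eqref{frame}, $\partial_k\mathbf e=\ii\,\mathbf eL_k$ with constant real symmetric matrices $L_k$, which must commute. Diagonalizing them gives, up to a unitary transformation,
\[
F=\big(a_je^{\ii\langle\xi_j,x\rangle}\big)_{j=1}^4,\qquad a_j\ge0 .
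\]
Unitarity of $\mathbf e$ gives $a_j^2(1+|\xi_j|^2)=1$ and $\sum a_j^2\xi_j=0$. The equation $\Delta F=-3F$ gives $|\xi_j|^2=3$. So $a_j=\frac12$ and $\sum\xi_j=0$, which is the stated torus.
\end{proof}

\subsection{The optimal coefficient in dimension $5$}

\begin{proof}[Proof of Main Theorem \ref{m2}(2)]
Here $\ka=\frac3{14}$, $\ka'=\frac23$, $\la_*=\frac37$ and $d_0=\frac9{14}$. For $|\si|=1$, define $\cF$ as in Proposition \ref{alg}, but with
\[
\Lambda=\frac{5+7\ell}{56}=\frac4{35}+\frac d{10}.
\]
Then $6\ka\Lambda-\cU_0=\frac9{70}d$. We claim that $\cF\ge0$, with equality only if $\ell=\frac15$ or $\ell=\alpha$.

For $\ell=\frac15$, Lemma \ref{Q} gives $\cF\ge0$. For $\frac15<\ell\le\frac12$, \eqref{low} gives
\[
\cF\ge\frac9{70}d-\Big(\frac{37}{168}+\frac78\ell\Big)X+\frac{15\ell}{8d}X^2 .
\]
This is positive, because $(\frac{37}{168}+\frac78\ell)^2<\frac{27}{28}\ell$ at $\ell=\frac15$ and at $\ell=\frac12$, hence between them.

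For $\ell\ge\frac12$, \eqref{high} gives \eqref{GH} with
\[
G=\frac1{4t}=\frac{1+w}4,\qquad
H=\frac1{4-\frac95(1-t)}+\frac9{70}(1-t)\le\frac14+\Big(\frac9{80}+\frac9{70}\Big)w ,
\]
where $t=d/d_0$ and $w=\frac{1-t}t$. Thus $H\le G$, strictly if $t<1$. Moreover $H$ decreases with $\ell$, so $H\le\frac4{13}+\frac3{56}<\frac38\le d$. The claim follows.

By homogeneity,
\[
\Psi\ge\big(6\ka|B|^4+5X\big)\Big(1-\frac{5|B|^2+7\la_1}{56}\Big)\ge0 .
\]
So \eqref{Psi} forces equality everywhere. At each point $\si=0$, or $\si$ is the Calabi tensor, or $S=\frac74g$. By connectedness one alternative holds throughout. We conclude by Lemma \ref{recog} and Theorem \ref{tMRU}.
\end{proof}

The space $SU(3)/SO(3)$ has $|B|^2=\frac{35}4$ and $\la_1=\frac74$. It satisfies $(P_k)$ exactly when $k\ge\frac75$, which proves the optimality stated in the introduction.

\section{A gap beyond the Calabi tori}\label{s5}

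\subsection{Vanishing first Betti number}

Fix $a\in\mathbb C^{n+1}$, and let $\zeta_i$ be the Hermitian product of $E_i$ with $a$. Define a real $1$-form by
\[
\omega_k=\si_{kij}\zeta_i\bar\zeta_j .
\]
This is a conserved current of the harmonic Gauss map. Indeed, since $\si$ and $T$ are trace-free, \eqref{frame} gives
\[
\operatorname{div}\omega=\ii\,\big(S_{jl}\zeta_l\bar\zeta_j-S_{il}\zeta_i\bar\zeta_l\big)=0 .
\]
If $M$ is compact and $b_1(M)=0$, then $\omega$ is coexact. Its flux through every closed co-oriented immersed hypersurface then vanishes.

On the other hand, consider \eqref{calabi} with $a=(0,\dots,0,1)$ and $E_1=\partial_t$. Then $\zeta_j=0$ for $j\ge2$, and $\omega_1=\frac n{n+1}\si_{111}$ is a nonzero constant. So the flux through $\{0\}\times S^{n-1}$ is not zero.

\begin{proof}[Proof of Main Theorem \ref{m3}(1)]
Suppose not. Then there are compact examples $M_j$, not totally geodesic, with $b_1(M_j)=0$ and $|B|^2+\la_1\le2n-\frac2n+\epsilon_j$, where $\epsilon_j\to0$. The set $U_j=\{|B|^2>1\}$ is nonempty by Main Theorem \ref{m1}. By \eqref{point}, $\Psi\ge0$ outside $U_j$ and $\Psi\ge-C\epsilon_j$ on $U_j$, with $C=C(n)$. So \eqref{Psi} gives
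\[
\int_{M_j}\Psi_+\le C\epsilon_j\operatorname{vol}(U_j).
\]
The curvatures are uniformly bounded, so every ball of radius $r$ in $M_j$ has volume at most some $v(r)$ independent of $j$. Choose $r_j\to\infty$ with $v(r_j)\epsilon_j\to0$. Averaging over $U_j$ and applying Fubini's theorem, we find $x_j\in U_j$ with
\[
\int_{B_{r_j}(x_j)}\Psi_+\le Cv(r_j)\epsilon_j\longrightarrow0 .
\]

The uniform bound on $|B|$ bounds the injectivity radii from below. By elliptic estimates for minimal graphs, it also bounds all derivatives of $B$. So a subsequence of the immersions, based at $x_j$, converges smoothly on compact sets to a complete minimal Legendrian immersion. The limit has $\Psi\le0$ and $|B|^2+\la_1\le2n-\frac2n$ everywhere, and $|B|\ge1$ at the base point. By \eqref{point} and connectedness, $\si$ is the Calabi tensor everywhere. By Lemma \ref{recog}, the limit is covered by \eqref{calabi}, up to a unitary transformation.

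For large $j$, the sphere $\{0\}\times S^{n-1}$ therefore gives a closed co-oriented immersed hypersurface of $M_j$ with nonzero flux of $\omega$. This contradicts $b_1(M_j)=0$.
\end{proof}

\subsection{Nonnegative Ricci curvature}

\begin{proof}[Proof of Main Theorem \ref{m3}(2)]
By part (1) we may assume $b_1(M)>0$. Bochner's theorem gives a parallel unit field $E_1$. Then $R_{1jkl}=0$ and $S_{11}=n-1$, so $|B|^2\le c_n+\delta_n$. By Lemma \ref{top} and compactness of bounded sets of tensors, $\si$ is everywhere as close as we wish to the Calabi tensor with axis $E_1$, once $\delta_n$ is small.

For $i,j,k\ge2$ write $b_i=\si_{11i}$, $q_{ij}=\si_{1ij}$ and $\tau_{ijk}=\si_{ijk}$. Let $q^0$ be the trace-free part of $q$. Then $b$, $q^0$ and $\tau$ are small. Up to a common sign, $\si_{111}$ is close to $(n-1)/\sqrt n$ and $q$ is close to $-I/\sqrt n$. By \eqref{gauss}, the equations $R_{1ijk}=0$ and $R_{1i1j}=0$ read
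\[
b_jq_{ik}-b_kq_{ij}+[q^0,\tau_i]_{jk}=0,\qquad
I+\si_{111}q-q^2+b_k\tau_k-b\otimes b=0 .
\]
The first gives $|b|\le C|q^0||\tau|$. The trace-free part of the second gives
\[
|q^0|\le C\big(|q^0|^2+|b||\tau|+|b|^2\big).
\]
For small $\delta_n$ these force $b=0$ and $q^0=0$.

As $S_{11}=n-1$, $\si$ is now the sum of the Calabi tensor and the trace-free tensor $\tau$ on $E_1^\perp$. The cross terms in $|S|^2$ and in $\sum\|[\si_i,\si_j]\|^2$ are $\frac4n|\tau|^2$ and $-\frac4n|\tau|^2$. Hence
\[
|B|^2=c_n+|\tau|^2,\qquad Q=(n+1)c_n+Q(\tau).
\]
The identity $3|A|^2=4|S|^2-Q$, applied to $\tau$, gives $Q(\tau)\le4|\tau|^4$. So \eqref{simons} yields
\[
\tfrac12\Delta|B|^2\ge|\tau|^2\big(n+1-4|\tau|^2\big).
\]
Since $|\tau|^2\le\delta_n$, integration gives $\tau=0$. By Lemma \ref{recog}, $M$ is a Calabi torus.
\end{proof}

\end{document}
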